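\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Round}{\textsf{Round}}
\newcommand{\Repair}{\textsf{Repair}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Dynamic vector balancing in arbitrary norms}
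\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vector balancing asks for signs that make a sum of vectors in $\R^n$ short.
We study the problem when vectors are inserted and deleted over time. The cost
of an algorithm is its recourse, the number of signs it changes per update.
Gupta, Gurunathan, Krishnaswamy, Kumar and Singla (SODA 2022) asked whether small
recourse suffices to stay within polylogarithmic factors of the offline bound,
and achieved recourse $O(n\log T)$ over $T$ updates.

We show that for general norms and an oblivious adversary the answer is
$\sqrt n$, up to lower-order factors. More precisely, for every norm and every
$L\ge1$ we maintain a signing within a factor $\widetilde O(L)$ of the vector
balancing constant, with expected amortized recourse $\widetilde O(1+\sqrt n/L)$.
Conversely, for every $\eta>0$ and $1\le L\le n^{1/2-\eta}$ there is a norm in
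which factor $L$ requires recourse $n^{1/2-\eta}/L$, on sequences of polynomial
length. In the Koml\'os setting our algorithm has discrepancy $O(\log^{5/2}(nT))$
and recourse $O(\sqrt n\log^{3/2}T)$. The algorithm treats the signing as a random
sample and repairs it by a filtered coupling, an idea from dynamic Gibbs sampling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Vector balancing is a basic problem of discrepancy theory. Given vectors
$a_1,\dots,a_m\in\R^n$ and a norm, one looks for signs $x\in\{\pm1\}^m$ with small
\emph{discrepancy}
\[
\norm{x_1a_1+\dots+x_ma_m}.
\]
The central theorems give bounds that do not grow with $m$. Vectors in $[-1,1]^n$
have $\ell_\infty$-discrepancy $O(\sqrt n)$~\cite{Spe85}. Vectors in the Euclidean
unit ball (the \emph{Koml\'os setting}) have $\ell_\infty$-discrepancy
$O(1)$~\cite{GFL26,KL26}. They also have a random signing whose sum is
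$O(1)$-subgaussian~\cite{Ban98,BDGL19}. This last fact is a form of Banaszczyk's
theorem, and it gives the optimal bound in \emph{every} norm up to polylogarithmic
factors~\cite{DNTT18}.

In applications such as fair allocation and sparsification, the vectors come and
go. A deletion can destroy the balance, so some of the remaining signs must be
revised. Gupta, Gurunathan, Krishnaswamy, Kumar and Singla~\cite{GGKKS22}
introduced this \emph{fully dynamic} problem. They asked whether near-optimal
discrepancy, meaning optimal up to polylogarithmic factors, can be kept with a
small number of sign changes per update. This number is called the
\emph{recourse}. They obtained polylogarithmic recourse for the edges of a graph,
and recourse $O(n\log T)$ for general vectors over $T$ updates. As far as we know,
no $o(n)$ bound has been published for general norms or for the Koml\'os setting,
and polylogarithmic recourse has not been ruled out in any norm.

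In this paper we determine the exponent of $n$ for general norms, when the updates
do not depend on the random choices of the algorithm.

\subsection{Our results}
We write $\widetilde O$ to hide powers of $\log(nT)$.
\begin{itemize}
\item \emph{Algorithm.} For vectors in the Euclidean unit ball and any $L\ge1$, we
keep the signed sum $O(L\log^2T)$-subgaussian with expected amortized recourse
$O(\log T+\frac{\sqrt n}{L}\log^{3/2}T)$. This gives near-optimal discrepancy in
every norm with recourse $\widetilde O(\sqrt n)$.
\item \emph{Lower bound.} For general norms the whole trade-off is optimal up to a
factor $n^{\eta}$, for every $\eta>0$. In particular, near-optimal discrepancy with
polylogarithmic recourse is impossible. It is also impossible in $\ell_\infty$, if
the benchmark is the hereditary discrepancy.
\item \emph{Random deletions.} If a given set of vectors is deleted in random
order, polylogarithmic recourse suffices in every norm. This case was singled out
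in~\cite[Section~1.2]{GGKKS22}.
\end{itemize}

Two limitations should be kept in mind. Our algorithm needs an oblivious adversary
and loses logarithmic factors in the discrepancy, whereas the algorithm
of~\cite{GGKKS22} works against an adaptive adversary without this loss. Our lower
bound holds for both kinds of adversary, but it does not cover the $\ell_\infty$
norm in the Koml\'os setting.

Our starting point is the dynamic Gibbs sampler of Feng, He, Sun and
Yin~\cite{FHSY19}. They store the random process that produced a sample, and after
an update they couple the new process to the stored one. To handle a small change
that affects every variable, they use a \emph{filter}: a bound on the probability
of each correction that does not depend on the current sample. A Dobrushin-type
condition then keeps the corrections from multiplying. We apply this scheme to a
random signing. Here there is no graph of interactions, and the filter itself
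disturbs the balance. We therefore obtain the filter as the solution of a linear
system, and a Dobrushin-type condition is what makes this system solvable.

\subsection{Related work}
The algorithm of~\cite{GGKKS22} maintains a fractional signing with sum zero and at
most $n$ fractional entries, and rounds these after each update. By~\cite{LSV86},
this gives the offline bound within a factor $2$ in any norm. Akbas and
Sra~\cite{AS26} use hierarchical rounding of the same kind to get constant
discrepancy in the dynamic Koml\'os setting. When there are only insertions and the
adversary is oblivious, subgaussian sums can be maintained without
recourse~\cite{ALS21,KRR24,Ade26}.

Several of our tools are known. We round with the Gram--Schmidt
walk~\cite{BDGL19}, applied to vectors augmented by coordinate vectors as
in~\cite{HSSZ24}. Preserving a subgaussian bound by linear contractions is the idea
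behind~\cite{ALS21}. Our data structure is the logarithmic method~\cite{BS80} with
pruning and reinsertion, which~\cite{GGKKS22} use for expanders. We prune by
leverage scores and count with a determinant, as in outlier removal~\cite{DV04}
and online row sampling~\cite{CMP16}.

The lower bound rests on matrices whose factorization norm $\gamma_2$ drops sharply
when a small entrywise error is allowed. Such matrices are known in communication
complexity: see~\cite{HHH23} for the hypercube and~\cite{CHHS23} for a polynomial
gap. We need a version with very small error, and we combine it with the
determinant bound of Lov\'asz, Spencer and Vesztergombi~\cite{LSV86}.

\subsection{Organization of the paper}
Section~\ref{sec:problem} defines the problem and Section~\ref{sec:main} states the
theorems. Section~\ref{sec:prelim} collects tools. The algorithm is sketched in
Section~\ref{sec:outline} and described in Section~\ref{sec:alg}, with some proofs
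postponed to Section~\ref{sec:proofs}. Section~\ref{sec:lower} proves the lower
bound, and Section~\ref{sec:conclusion} lists open questions.

\section{Dynamic vector balancing problem}\label{sec:problem}

\subsection{Vector balancing}
We write $|\cdot|$ for the Euclidean norm of a vector and $B_2^n$ for the Euclidean
unit ball. Each item $u$ carries a vector $a_u\in\R^n$. For a finite set $S$ of
items, $A_S$ is the matrix with columns $(a_u)_{u\in S}$.

\begin{definition}[\textbf{vector balancing constant}]
For a symmetric convex body $\cC\subseteq\R^n$ and a norm $\norm{\cdot}$, let
$\vb(\cC,\norm{\cdot})$ be the supremum of $\min_{x\in\{\pm1\}^S}\norm{A_Sx}$ over
all finite sets $S$ of items with vectors in $\cC$.
\end{definition}

\begin{definition}[\textbf{subgaussian vector}]
A random vector $Y$ is \emph{$\sigma$-subgaussian} if
$\E e^{\ip{\theta}{Y}}\le e^{\sigma^2|\theta|^2/2}$ for every $\theta$.
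\end{definition}

\subsection{Dynamic vector balancing}
The set $S_0$ of active items is empty. At each time $t=1,\dots,T$, one item is
inserted or deleted, which gives the set $S_t$. The algorithm must then output
$x(t)\in\{\pm1\}^{S_t}$ without seeing later updates. Its \emph{signed sum} is
$W_t=A_{S_t}x(t)$, and its \emph{amortized recourse} is
\[
\frac1T\sum_{t=1}^T\#\{u\in S_{t-1}\cap S_t:\ x_u(t)\ne x_u(t-1)\}.
\]
The horizon $T\ge2$ is known in advance. The adversary is \emph{oblivious}: it fixes
the update sequence before the algorithm makes any random choice. Running times
refer to exact arithmetic on real numbers.

\section{Main results}\label{sec:main}

\begin{theorem}[\textbf{dynamic balancing algorithm}]\label{thm:upper}
For every $L\ge1$ there is a polynomial-time randomized algorithm with the
following guarantee. On every sequence of $T$ updates with vectors in $B_2^n$, each
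$W_t$ is $O(L\log^2T)$-subgaussian, and the expected amortized recourse is
\[
O\Big(\log T+\frac{\sqrt n}{L}\log^{3/2}T\Big).
\]
\end{theorem}

The lower bound needs only a first-moment guarantee in polynomially many fixed
directions. Every algorithm with $L$-subgaussian sums satisfies this guarantee.

\begin{theorem}[\textbf{recourse lower bound}]\label{thm:lower}
For every $\eta\in(0,1/2)$ there is a constant $C$ such that the following holds
for all $n\ge C$ and $1\le L\le n^{1/2-\eta}$. There are $m,T\le n^C$ and vectors
$a_1,\dots,a_m,\theta_1,\dots,\theta_m\in B_2^n$ with this property. Suppose a
randomized algorithm satisfies
\[
\E|\ip{\theta_z}{W_t}|\le L\qquad\text{for all $z\le m$ and $t\le T$}
\]
on every sequence of $T$ updates with vectors from $\{a_1,\dots,a_m\}$. Then on some
such sequence its expected amortized recourse is at least $n^{1/2-\eta}/L$.
\end{theorem}

Together the two theorems determine the trade-off for general norms.

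\begin{corollary}[\textbf{arbitrary norms}]\label{cor:norms}
\leavevmode
\begin{enumerate}
\item For every symmetric convex body $\cC\subseteq\R^n$, every norm and every
$L\ge1$, there is an algorithm for vectors in $\cC$ that has the recourse of
Theorem~\ref{thm:upper} and satisfies, for all $t$,
\[
\E\norm{W_t}=O\big(L\log^2T\,\log^{5/2}(2n)\big)\cdot\vb(\cC,\norm{\cdot}).
\]
\item Let $\eta\in(0,1/2)$, let $n$ be large in terms of $\eta$, and let
$1\le L\le n^{1/2-\eta}$. There are a norm on $\R^n$ and a horizon
$T\le n^{O_\eta(1)}$ such that every algorithm for vectors in $B_2^n$ that
guarantees $\E\norm{W_t}\le L\cdot\vb(B_2^n,\norm{\cdot})$ for all $t$ has expected
amortized recourse at least $n^{1/2-\eta}/L$ on some sequence.
\end{enumerate}
\end{corollary}

\para{Applications in specific settings}
Theorem~\ref{thm:upper} with $L=1$ and a union bound over coordinates and times give
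Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
vectors & $\max_t\norm{W_t}_\infty$ & our recourse & recourse in \cite{GGKKS22}\\
\hline
in $B_2^n$ & $O(\log^{5/2}(nT))$ & $O(\sqrt n\log^{3/2}T)$ & $O(n\log T)$\\
\hline
$s$-sparse, in $[-1,1]^n$ & $O(\sqrt s\log^{5/2}(nT))$ &
$O(\sqrt n\log^{3/2}T)$ & $O(n\log T)$\\
\hline
\end{tabular}
\medskip
\caption{The discrepancy bounds hold with probability at least $1-1/T$.}\label{tab}
\end{table}

The \emph{hereditary discrepancy} of a matrix is the largest
$\ell_\infty$-discrepancy of a subset of its columns, each subset being signed
optimally. It cannot be tracked with small recourse.

\begin{corollary}[\textbf{hereditary discrepancy}]\label{cor:herdisc}
There is $c>0$ such that, for infinitely many $d$, some matrix in
$[-1,1]^{d\times d}$ has hereditary discrepancy $O(\sqrt{\log d})$ and the following
property. Keeping the expected $\ell_\infty$-discrepancy at most $d^c$, under
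$d^{O(1)}$ insertions and deletions of its columns, requires expected amortized
recourse at least $d^c$.
\end{corollary}

The lower bound uses highly structured deletions. Random deletions are much cheaper.

\begin{theorem}[\textbf{random deletions}]\label{thm:random}
Suppose $m\ge2$ vectors in $B_2^n$ are given at the start, and $\lfloor m/2\rfloor$
of them are deleted one at a time. There is a polynomial-time algorithm for which,
under any fixed order of deletions, every $W_t$ is $O(\log^2(2nm))$-subgaussian.
If each deleted item is uniform among the remaining ones, its expected amortized
recourse is $O(\log^{3/2}(2nm))$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\para{Subgaussian vectors}
Let $Y$ be $\sigma$-subgaussian. The first three facts below are standard.
\begin{itemize}
\item[(S1)] If the matrix $F$ has operator norm at most $c$, then $FY$ is
$c\sigma$-subgaussian.
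\item[(S2)] If $Y'$ is $\sigma'$-subgaussian, then $Y+Y'$ is
$(\sigma+\sigma')$-subgaussian. If $Y'$ is $\sigma'$-subgaussian conditionally on
$Y$, then $Y+Y'$ is $\sqrt{\sigma^2+\sigma'^2}$-subgaussian.
\item[(S3)] We have $\E Y=0$, $\E|\ip{\theta}{Y}|\le\sigma|\theta|$, and
$\Pr[|\ip{\theta}{Y}|>s\sigma|\theta|]\le2e^{-s^2/2}$ for $s\ge0$.
\item[(S4)] If $V$ has the same law as $-V$ and
$\E\cosh\ip{\theta}{V}\le2e^{\sigma^2|\theta|^2/2}$ for all $\theta$, then $V$ is
$3\sigma$-subgaussian.
\end{itemize}
To check (S4), let $s=\sigma|\theta|$. If $s\ge1$, use $2\le e^{s^2}$. If $0<s<1$,
then $\cosh(y)-1\le s^2(\cosh(y/s)-1)$ for all $y$, so
$\E\cosh\ip{\theta}{V}\le1+s^2(2\sqrt e-1)\le e^{3s^2}$.

\para{Lifts and leverage scores}
Fix $\lambda\ge1$, and let all vectors lie in $B_2^n$. For a set $S$ of items, define
\[
M_S=\lambda I+A_SA_S^\top,\qquad
\tau_u(S)=a_u^\top M_S^{-1}a_u\le\frac1\lambda,\qquad
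B_S=\big[A_S,\ -\sqrt\lambda\,I\big].
\]
The number $\tau_u(S)$ is the (ridge) \emph{leverage score} of $u$. The \emph{lift}
of $x\in\R^S$ is
\[
\hat x=\big(x,\ A_Sx/\sqrt\lambda\big)\in\R^S\times\R^n .
\]
The lifts are exactly the elements of $\ker B_S$. Since $B_SB_S^\top=M_S$, the
orthogonal projection onto this kernel is $P_S=I-B_S^\top M_S^{-1}B_S$. If $\hat x$
is $\sigma$-subgaussian, then $x$ is $\sigma$-subgaussian and $A_Sx$ is
$\sqrt\lambda\,\sigma$-subgaussian.

\para{Rounding}
We use the following theorem as a black box.

\begin{proposition}[\cite{BDGL19}]\label{prop:gsw}
There is a polynomial-time randomized algorithm that, given vectors $b_u$ with
$|b_u|\le1$ for $u\in S$ and a point $f\in[-1,1]^S$, outputs $x\in\{\pm1\}^S$ such
that $\sum_u(x_u-f_u)b_u$ is $\sqrt{40}$-subgaussian.
\end{proposition}

Let $\Round(S,f)$ be this algorithm with $b_u=(e_u,a_u/\sqrt\lambda)/\sqrt2$, where
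$e_u\in\R^S$ is a coordinate vector. For its output $x$, the vector $\hat x-\hat f$
is $\sqrt{80}$-subgaussian. In particular $\E x=f$.

\section{Outlines of algorithm}\label{sec:outline}

The invariant is that the lift of the current signing is subgaussian. Thus the signs
look independent to every fixed linear test, while their signed sum is small.

Suppose some items are deleted, so that $S$ becomes $S'$. The natural correction is
to drop their coordinates from $\hat x$ and to project onto $\ker B_{S'}$. This
preserves the invariant, because a projection is a contraction. However, it moves
every coordinate a little, and many coordinates leave $[-1,1]$. Clipping them would
be a nonlinear operation, for which the invariant gives no control.

The filter removes this difficulty. We fix probabilities $q_u$ that do not depend on
$x$. Imagine selecting item $u$ with probability $q_u$ and redrawing its sign with
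mean $y_u/q_u$. The new sign has mean $(1-q_u)x_u+y_u$, so any correction with
$|y_u|\le q_u$ can be realized. The correction must now cancel both the deleted
items and the terms $q_vx_va_v$ lost through the filter. Hence the value needed for
$q_u$ depends on all the other $q_v$. A large $\lambda$ makes the total influence on
each item at most $1/2$, and then a consistent choice exists. The new means are a
linear contraction of $\hat x$. We realize them with \Round{}, because independent
coins would unbalance the sum.

If all leverage scores are $\widetilde O(n/|S|)$, deleting $j$ items at once costs
$\widetilde O(\sqrt{nj})$ sign changes. We partition the items into $O(\log T)$
buckets with this property. Each repair adds rounding noise, so repairs cannot be
chained indefinitely. We therefore keep a log of earlier signings, and arrange that
each signing is the result of $O(\log T)$ repairs.

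\section{Dynamic signing}\label{sec:alg}

Throughout this section the parameters are
\begin{equation}\label{eq:param}
\begin{gathered}
h=\lceil\log_2T\rceil+1,\qquad \sigma^2=80(h+1),\qquad K^2=4\sigma^2\ln(2T^3),\\
\lambda=2K^2,\qquad \kappa=4hn\ln(1+T),\qquad k=\lceil L^2h^3\rceil .
\end{gathered}
\end{equation}
Thus $K=O(h)$, $\lambda=O(h^2)$ and $\kappa=O(nh^2)$.

\subsection{Coupling for dynamic instances}
Fix sets $S'\subseteq S$ and let $D=S\setminus S'$.

\begin{definition}[\textbf{influence matrix and filter}]\label{def:filter}
For $u,v\in S'$ let
\[
\Gamma_{uv}=\big(a_u^\top M_{S'}^{-1}a_v\big)^2,\qquad
\delta_u=\tau_u(S')-\tau_u(S).
\]
Let $p\in\R^{S'}$ be the solution of
\begin{equation}\label{eq:filter}
p=K^2(\delta+\Gamma p).
\end{equation}
The \emph{filter} is the vector $q$ with $q_u=\sqrt{p_u}$.
\end{definition}

\begin{lemma}[\textbf{validity and size of the filter}]\label{lem:filter}
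The system~\eqref{eq:filter} has a unique solution. It lies in $[0,1]^{S'}$, and
\[
\sum_{u\in S'}q_u\le K\Big(2|S'|\sum_{v\in D}\tau_v(S)\Big)^{1/2}.
\]
\end{lemma}

\begin{algo}[$\Repair(S,S',x)$, for $x\in\R^S$]
\leavevmode
\begin{enumerate}
\item Compute the filter $q$ and the vector
$g=\sum_{v\in D}x_va_v+\sum_{v\in S'}q_vx_va_v$.
\item For $u\in S'$, set $y_u=a_u^\top M_{S'}^{-1}g$ and $f_u=(1-q_u)x_u+y_u$.
\item If $x\in\{\pm1\}^S$ and $|y_u|\le q_u$ for all $u\in S'$, return
$\Round(S',f)$.
\item Otherwise the call \emph{fails}, and it returns $f$.
\end{enumerate}
\end{algo}

In step (3) we have $f\in[-1,1]^{S'}$, as \Round{} requires. The value returned by a
failed call is used only in the analysis. It spares us from conditioning on success.

\begin{lemma}[\textbf{correctness and cost of the coupling}]\label{lem:repair}
Let $x\in\R^S$ be random, with $\hat x$ being $s$-subgaussian for some $s\le\sigma$.
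Let $x'=\Repair(S,S',x)$.
\begin{enumerate}
\item The lift of $x'$ is $\sqrt{s^2+80}$-subgaussian.
\item For every $u\in S'$ we have $\Pr[|y_u|>q_u]\le T^{-3}$.
\item Given any $x$ on which the call does not fail, $\Pr[x'_u\ne x_u\mid x]\le q_u$
for every $u\in S'$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proof-coupling}.

\subsection{Data structure for leverage scores}\label{sec:ds}
Divide time into \emph{rounds} of $k$ updates. We keep at most one \emph{bucket} of
items at each level $i\in\{0,\dots,h-1\}$, and a temporary \emph{pool}. A bucket
only loses items after its creation. Consider a bucket that was created with $m$
items and now holds the set $S$. To \emph{prune} it, we repeatedly move to the pool
the oldest item $u\in S$ with $\tau_u(S)>\kappa/m$, until there is none.

At the end of each complete round we do the following.
\begin{enumerate}
\item Remove the deleted items from their buckets. Put the items that were inserted
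in this round and are still active into the pool. Prune every bucket.
\item While the pool is not empty, find the least $i$ such that the pool and the
levels $0,\dots,i$ together hold at most $2^i$ items. Destroy the buckets at these
levels, move all these items into a new bucket at level $i$, and prune it.
\end{enumerate}
The index $i$ exists because $2^{h-1}\ge T$. The procedure is deterministic and never
looks at the signs. So for a fixed update sequence, the contents of all buckets are
fixed.

\begin{lemma}[\textbf{cost of the data structure}]\label{lem:ds}
The initial sizes of all buckets ever created sum to at most $4hT$. In particular,
the loop in step (2) terminates.
\end{lemma}

The proof is in Section~\ref{sec:proof-ds}.

\subsection{Single-bucket dynamic signing algorithm}\label{sec:single}
Consider a bucket of initial size $m$ that exists at the end of at least one round.
Let $S^0\supseteq S^1\supseteq\dots\supseteq S^J$ be its contents at the ends of
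those rounds. Pruning guarantees
\begin{equation}\label{eq:lev}
|S^j|\le m\qquad\text{and}\qquad\tau_u(S^j)\le\kappa/m\quad\text{for all }u\in S^j.
\end{equation}
For $j\ge1$, let $b(j)$ be the largest power of two dividing $j$, and let
$\pi(j)=j-b(j)$. The bucket keeps the log
\[
x^0=\Round(S^0,0),\qquad x^j=\Repair\big(S^{\pi(j)},S^j,x^{\pi(j)}\big)
\quad(1\le j\le J).
\]
Each entry is computed with fresh randomness as soon as $S^j$ is known. If none of
the first $j$ calls fails, let $R_j$ be the number of $u\in S^j$ with
$x^j_u\ne x^{j-1}_u$. Otherwise let $R_j=0$.

\begin{lemma}[\textbf{single-bucket algorithm}]\label{lem:single}
\leavevmode
\begin{itemize}
\item \textbf{(correctness)} The lift of each $x^j$ is $\sigma$-subgaussian. The
probability that some call fails is at most $T^{-3}\sum_{j\ge1}|S^j|$.
\item \textbf{(recourse)} $\E\sum_{j=1}^JR_j\le12K\sqrt{\kappa mJ}$.
\end{itemize}
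\end{lemma}

\begin{proof}
Regard $\pi$ as the parent map of a tree with root $0$. The depth of $j$ is the
number of ones in its binary expansion, which is at most $h$. By
Lemma~\ref{lem:repair}(1) and induction, the lift at depth $i$ is
$\sqrt{80(i+1)}$-subgaussian. The first call to fail has a $\pm1$ input, so it has
$|y_u|>q_u$ for some $u$. Lemma~\ref{lem:repair}(2) and a union bound finish the
first part.

The subtree of a node $i\ge1$ consists of the nodes in $[i,i+b(i))$. The tree path
from $j-1$ to $j$ goes up to $\pi(j)$ and then takes one edge down. All its nodes
are at most $j$, so their sets contain $S^j$. Hence $R_j$ is at most the total number
of sign changes made by the successful calls on this path. The edge from $\pi(i)$ to
$i$ lies on this path only when $j=i$ or $j=i+b(i)$. Let
$D_j=S^{\pi(j)}\setminus S^j$. By Lemma~\ref{lem:filter},
Lemma~\ref{lem:repair}(3) and~\eqref{eq:lev},
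\[
\E\sum_jR_j\le2\sum_jK\sqrt{2\kappa|D_j|}.
\]
At most $J/2^i$ indices have $b(j)=2^i$, and their sets $D_j$ are disjoint. By
Cauchy--Schwarz,
$\sum_j\sqrt{|D_j|}\le\sum_{i\ge0}\sqrt{mJ/2^i}\le4\sqrt{mJ}$.
\end{proof}

\subsection{Multi-bucket dynamic signing algorithm}

\begin{algo}[dynamic signing]
\leavevmode
\begin{enumerate}
\item Give each inserted item an independent uniform sign. Within a round, change no
signs.
\item At the end of each complete round, update the buckets as in
Section~\ref{sec:ds}. Sign each bucket by the newest entry of its log.
\item From the first failure of \Repair{} on, ignore the rules above. Instead, after
each update sign all active items afresh by Proposition~\ref{prop:gsw}, with
$b_u=a_u$ and $f=0$.
\item Multiply all outputs by one uniform sign, drawn independently at the start.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
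Fix the update sequence. The running time is polynomial by Lemma~\ref{lem:ds}.

\para{Correctness}
Let $W_t^*$ be the signed sum produced by rules (1) and (2) alone, using the values
returned by failed calls where necessary. It is the sum of three terms.

The first is the signed sum of all buckets at the end of the last complete round.
The logs of different buckets are independent, so this term is
$\sqrt{h\lambda}\,\sigma$-subgaussian by Lemma~\ref{lem:single} and (S2). The second
is $-A_Dx_D$, where $D$ is the set of items deleted from these buckets since then,
and $x$ is the concatenation of their signings. The vector $x$ is
$\sigma$-subgaussian, and $A_D$ has operator norm at most $\sqrt k$. So this term is
$\sigma\sqrt k$-subgaussian. The third is the sum over the active items inserted
since then, which is $\sqrt k$-subgaussian.

By (S2), $W_t^*$ is $s$-subgaussian with
$s=\sqrt{h\lambda}\,\sigma+(\sigma+1)\sqrt k=O(Lh^2)$. Up to the global sign, $W_t$
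equals $W_t^*$ before the first failure. Afterwards it is $\sqrt{40}$-subgaussian
given the past. Therefore
\[
\E\cosh\ip{\theta}{W_t}\le\E\cosh\ip{\theta}{W_t^*}+e^{20|\theta|^2}
\le2e^{s^2|\theta|^2/2}.
\]
By rule (4) and (S4), $W_t$ is $3s$-subgaussian.

\para{Recourse}
There are at most $T$ rounds, and the buckets hold at most $T$ items in each. By
Lemma~\ref{lem:single}, a failure occurs with probability at most $1/T$. There are
never more than $T^2$ sign changes in total, so rule (3) contributes at most $T$ in
expectation.

Before the first failure, a sign can change only at the end of a round. Then the
item either lies in a bucket created in this round or has stayed in its bucket. The
first case accounts for at most $4hT$ changes, by Lemma~\ref{lem:ds}. For the second
we sum Lemma~\ref{lem:single} over all buckets. Since $\sum m\le4hT$ and
$\sum J\le hT/k$, Cauchy--Schwarz bounds the expected number of these changes by
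\[
12K\sqrt\kappa\,\sqrt{4hT\cdot hT/k}=24KhT\sqrt{\kappa/k}
=O\Big(T\cdot\frac{\sqrt n}{L}\,h^{3/2}\Big).\qedhere
\]
\end{proof}

\section{Proofs for dynamic signing}\label{sec:proofs}

\subsection{Analysis of the coupling}\label{sec:proof-coupling}
Write $M=M_S$, $M'=M_{S'}$ and $A'=A_{S'}$. Then $M-M'=A_DA_D^\top\succeq0$, and
hence $M'^{-1}\succeq M^{-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
We have $0\le\delta_u\le1/\lambda$. The matrix $\Gamma$ is symmetric with nonnegative
entries. Since $A'A'^\top\preceq M'$,
\[
\sum_{v\in S'}\Gamma_{uv}=a_u^\top M'^{-1}A'A'^\top M'^{-1}a_u\le\tau_u(S')
\le\frac1\lambda .
\]
So every row and every column of $K^2\Gamma$ sums to at most $1/2$. This is the
Dobrushin-type condition. It shows that~\eqref{eq:filter} has the unique solution
$p=\sum_{j\ge0}(K^2\Gamma)^jK^2\delta$, that $p\ge0$, and that
\[
\norm{p}_\infty\le2K^2\norm{\delta}_\infty\le1,\qquad
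\norm{p}_1\le2K^2\norm{\delta}_1 .
\]
Using $A'A'^\top\preceq M'$ once more,
\[
\norm{\delta}_1=\tr\big(A'A'^\top(M'^{-1}-M^{-1})\big)
\le\tr\big(I-M'M^{-1}\big)=\tr\big((M-M')M^{-1}\big)=\sum_{v\in D}\tau_v(S).
\]
Finally, $\sum_uq_u\le(|S'|\cdot\norm{p}_1)^{1/2}$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
(1) Let $Q:\R^S\times\R^n\to\R^{S'}\times\R^n$ drop the coordinates in $D$, multiply
each coordinate $u\in S'$ by $1-q_u$, and fix the last $n$ coordinates. This map is
deterministic and has norm at most $1$. We have
\[
B_{S'}Q\hat x=\sum_{v\in S'}(1-q_v)x_va_v-A_Sx=-g .
\]
Thus $P_{S'}Q\hat x=Q\hat x+B_{S'}^\top M'^{-1}g$. The first block of this vector is
$f$, and the vector lies in $\ker B_{S'}$. Hence
\[
\hat f=P_{S'}Q\hat x,
\]
which is $s$-subgaussian by (S1). Given $x$, the lift of $x'-f$ is
$\sqrt{80}$-subgaussian if the call succeeds, and is zero otherwise. Now apply (S2).

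(2) Write $y_u=\ip{c}{\hat x}+\ip{c'}{\hat x}$. Here $c$ has the entries
$a_v^\top M'^{-1}a_u$ for $v\in D$, the vector $c'$ has the entries
$q_va_v^\top M'^{-1}a_u$ for $v\in S'$, and all other entries are zero. Clearly
$|c'|^2=(\Gamma p)_u$.

The vector $c$ may be long. But $\hat x\in\ker B_S$, so we may replace $c$ by
$P_Sc$. Let $\Sigma=M-M'$ and $b=M'^{-1}a_u$. Then $|c|^2=b^\top\Sigma b$ and
$B_Sc=\Sigma b$. Expanding $\Sigma$ gives
$\Sigma-\Sigma M^{-1}\Sigma=M'-M'M^{-1}M'$. Therefore
\[
|P_Sc|^2=b^\top\big(\Sigma-\Sigma M^{-1}\Sigma\big)b
=a_u^\top\big(M'^{-1}-M^{-1}\big)a_u=\delta_u .
\]
So $y_u=\ip{P_Sc+c'}{\hat x}$, and by~\eqref{eq:filter},
\[
|P_Sc+c'|^2\le2\big(\delta_u+(\Gamma p)_u\big)=2q_u^2/K^2 .
\]
If $q_u=0$, then $y_u=0$. Otherwise (S3) gives
$\Pr[|y_u|>q_u]\le2e^{-K^2/(4\sigma^2)}=T^{-3}$.

(3) Both $x_u$ and $x'_u$ are signs, and $\E[x'_u\mid x]=f_u$. Hence
\[
\Pr[x'_u\ne x_u\mid x]=\tfrac12|f_u-x_u|\le\tfrac12(q_u+|y_u|)\le q_u.\qedhere
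\]
\end{proof}

\subsection{Analysis of the data structure}\label{sec:proof-ds}

\begin{proof}[Proof of Lemma~\ref{lem:ds}]
Consider a bucket of initial size $m\le T$ and current content $S$. The quantity
$\ln\det(M_S/\lambda)$ is nonnegative, is initially at most $n\ln(1+T)$, and never
increases. Since $\det M_{S\setminus\{u\}}=(1-\tau_u(S))\det M_S$, each pruned item
lowers it by at least $\kappa/m$. So at most $mn\ln(1+T)/\kappa=m/(4h)$ items are
ever pruned from this bucket.

Call an item \emph{promoted} when it enters a new bucket from the pool or from a
lower level. At least half of the items of a new bucket are promoted. For level
$i\ge1$ this holds because, by the minimality of $i$, the pool and the lower levels
held more than $2^{i-1}$ items. For level $0$ the only item comes from the pool.

After entering the pool, an item is promoted at most $h$ times before it is deleted
or enters the pool again. At any moment, let $Z$ be the total initial size of the
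buckets created so far. There have been at most $T+Z/(4h)$ entries into the pool.
Hence $Z\le2h(T+Z/(4h))$, which gives $Z\le4hT$.
\end{proof}

\subsection{Dynamic signing in specific settings}

\begin{proof}[Proof of Corollary~\ref{cor:norms}(1)]
Let $G$ be a standard Gaussian vector in $\R^n$. We use two known results.
\begin{itemize}
\item There is an invertible linear map $F$ with $F\cC\subseteq B_2^n$ and
$\E\norm{F^{-1}G}=O(\log^{5/2}(2n))\cdot\vb(\cC,\norm{\cdot})$. This is the
factorization theorem of Dadush, Nikolov, Talwar and
Tomczak-Jaegermann~\cite{DNTT18}.
\item For every norm $\norm{\cdot}'$ and every $s$-subgaussian $Y\in\R^n$, we have
$\E\norm{Y}'=O(s)\,\E\norm{G}'$. This is Talagrand's comparison
theorem~\cite{Tal87}.
\end{itemize}
Run the algorithm of Theorem~\ref{thm:upper} on the vectors $Fa_u$. Then apply the
second result with $Y=FW_t$ and $\norm{y}'=\norm{F^{-1}y}$.
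\end{proof}

For random deletions a constant filter is enough. We use the matrix Chernoff bound
for sampling without replacement~\cite{Tro11}, in the following form. Take a
uniformly random subfamily of fixed size from a family of positive semidefinite
$n\times n$ matrices of norm at most $1/\mu$. If the expectation of its sum has norm
at most $\nu$, then the sum has norm at most $3\nu/2$, except with probability
$ne^{-\mu\nu/12}$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\ell=\ln(2nm)$, and use \Round{} with $\lambda=1$. Let $S^j$ be the set left
after $j$ deletions, and let $x^0=\Round(S^0,0)$. As in Section~\ref{sec:single},
we obtain $x^j$ from $x=x^{\pi(j)}$. Write $S=S^{\pi(j)}$, $S'=S^j$,
$D=S\setminus S'$ and $b=b(j)=|D|$. Put
\[
\mu=100\ell m/b,\qquad M'=\mu I+A_{S'}A_{S'}^\top,\qquad q=\min\{1,sb/m\},
\]
where $s=O(\sqrt\ell)$ is fixed below. First test whether
\begin{equation}\label{eq:dom}
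A_DA_D^\top\preceq(6b/m)\,M'.
\end{equation}
If not, the step fails and returns $0$. Otherwise set
\[
y=A_{S'}^\top M'^{-1}A_Dx_D,\qquad f=(1-q)(x_{S'}+y).
\]
If $x$ is a signing, and either $q=1$ or $\norm{y}_\infty\le q$, then
$f\in[-1,1]^{S'}$ and the step returns $\Round(S',f)$. Otherwise it fails and returns
$f$. We treat failures and the global sign by rules (3) and (4) of Algorithm~2. As
in the proof of Theorem~\ref{thm:upper}, it suffices to bound the subgaussian
parameter of $A_{S^j}x^j$.

\para{Correctness}
Fix the order of deletions. By~\eqref{eq:dom}, the matrix $M'^{-1/2}A_D$ has norm at
most $\sqrt{6b/m}$. So the map $x\mapsto f$ has norm at most $1+\sqrt{6b/m}$. Along a
path from the root, the values of $b$ are distinct powers of two below $m$, so the
product of these bounds is $O(1)$. By (S1) and (S2), every $x^j$ is $s$-subgaussian
for some $s=O(\sqrt\ell)$ that does not depend on the values of $q$. This fixes $s$.
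Next,
\[
A_{S'}f=(1-q)\big(A_Sx-\mu M'^{-1}A_Dx_D\big),
\]
and $\mu M'^{-1}A_D$ has norm at most $\sqrt{6\mu b/m}=\sqrt{600\ell}$. So each step,
including its rounding, raises the subgaussian parameter of the signed sum by
$O(s\sqrt\ell)=O(\ell)$. The depth is $O(\ell)$, which gives $O(\ell^2)$.

\para{Recourse}
Now let the order be random. Put $M_0=\mu I+A_{S^0}A_{S^0}^\top$, and consider the
matrices $M_0^{-1/2}a_ua_u^\top M_0^{-1/2}$. Apply the Chernoff bound to $D$ with
$\nu=b/m$, and to $S^0\setminus S'$ with $\nu=1/2$. Except with probability
$2ne^{-8\ell}$, we get $A_DA_D^\top\preceq\frac{3b}{2m}M_0$ and $M'\succeq M_0/4$.
These imply~\eqref{eq:dom}.

For an order satisfying~\eqref{eq:dom}, each $y_u$ is a linear form in $x$ of norm at
most $\sqrt{6b/(m\mu)}\le b/(4m\sqrt\ell)$. So if $q<1$, then
$\Pr[|y_u|>q]\le2e^{-8\ell}$. Altogether a failure has probability at most $m^{-2}$,
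and contributes $O(1)$ expected sign changes.

A successful step has $|f_u-x_u|\le2q$, so it changes at most $qm\le sb$ signs in
expectation. As in Lemma~\ref{lem:single}, each step is counted at most twice. Since
$\sum_jb(j)=O(m\ell)$, the expected total is $O(m\ell^{3/2})$.
\end{proof}

\section{Proofs for the lower bound}\label{sec:lower}

We construct vectors such that each direction $\theta_z$ has inner product about
$\alpha$ with a few of them, and inner product at most $\eps\approx n^{-1/2}$ with all
the others. No signing balances these small sets on average. The adversary deletes
one of them at random. The algorithm must then make up the imbalance in direction
$\theta_z$, and it gains at most $2\eps$ from each sign change.

\subsection{Construction of the instance}
Let $N$ be odd and $w\ge1$. Split the strings in $\{0,1\}^{Nw}$ into $w$ blocks of
length $N$. The \emph{rows} $z$ are the strings in which every block has odd weight.
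The \emph{columns} $u$ are the strings in which every block has even weight. There
are $m=2^{(N-1)w}$ of each. A row and a column differ in every block, so their
Hamming distance $\dist(z,u)$ is at least $w$. Define the $m\times m$ matrix
\[
H_{zu}=\mathbf 1[\dist(z,u)=w].
\]
Each row of $H$ has $N^w$ ones.

\begin{lemma}[\textbf{unavoidable imbalance}]\label{lem:disc}
There is a set $S$ of columns such that every $x\in\{\pm1\}^S$ satisfies
\[
\frac1m\sum_z\Big|\sum_{u\in S}H_{zu}x_u\Big|\ge\beta,\qquad\text{where }
\beta=\frac1{2e}\Big(\frac{\sqrt N}{2e}\Big)^w .
\]
\end{lemma}

\begin{proof}
The matrix $H$ is the $w$-th tensor power of the biadjacency matrix $H_1$ of the
$N$-cube. The adjacency matrix of the cube has determinant $\pm(\det H_1)^2$. Its
eigenvalues are distributed as a sum $X$ of $N$ independent uniform signs. Hence
$|\det H|^{1/m}=\exp(w\,\E\ln|X|)$.

The variable $X$ is an odd integer, and it takes each value with probability at most
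$N^{-1/2}$. So $\Pr[|X|\le t]\le2t/\sqrt N$ for all $t>0$. It follows that
$\E\ln(\sqrt N/|X|)\le\int_0^\infty\min\{1,2e^{-s}\}\,ds=\ln(2e)$, and so
\[
|\det H|^{1/m}\ge\big(\sqrt N/(2e)\big)^w .
\]

The rest is the argument of~\cite{LSV86}, in the $\ell_1$ norm. Let
$\Delta=\max_S\min_{x\in\{\pm1\}^S}\norm{H_Sx}_1$ and
$\mathcal K=\{y\in\R^m:\norm{Hy}_1\le\Delta\}$. Take $y\in2^{-j}\Z^m$ with $j\ge1$, and
let $S$ be the set of coordinates where $2^jy$ is odd. Adding $2^{-j}$ times an
optimal signing of $S$ moves $y$ into $2^{-(j-1)}\Z^m$, by a vector in
$2^{-j}\mathcal K$. Iterating, every dyadic point lies in $\Z^m+\mathcal K$. This set
is closed because $\mathcal K$ is compact, so it is all of $\R^m$. Therefore
\[
1\le\operatorname{vol}\mathcal K=\frac{(2\Delta)^m}{m!\,|\det H|}.
\]
Since $m!\ge(m/e)^m$, we get $\Delta\ge m\beta$.
\end{proof}

\begin{lemma}[\textbf{low-dimensional realization}]\label{lem:embed}
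There is an absolute constant $C_0$ such that the following holds. Let $r\ge2w$ be
an integer, and let $n\ge C_0^2\ln(4m)$. There are vectors $\theta_z,a_u\in B_2^n$
and a number $\gamma$ with $1\le\gamma\le(e^2r/w)^{2w}$ such that
\begin{equation}\label{eq:approx}
\big|\ip{\theta_z}{a_u}-\alpha H_{zu}\big|\le\eps\qquad\text{for all }z,u,
\end{equation}
where $\alpha=1/(2\gamma)$ and $\eps=2^{-r}+C_0\sqrt{\ln(4m)/n}$.
\end{lemma}

\begin{proof}
We first approximate $\mathbf 1[d=w]$ by a combination of exponentials in $d$. Let
$\rho_0=(w/r)^2\le1/4$. Let $\phi$ be the decreasing affine map from $[\rho_0,1/2]$
onto $[-1,1]$. Then $1<\phi(0)\le1+8\rho_0\le\cosh(4w/r)$. For $0\le i\le r$ let
$\rho_i=\phi^{-1}(\cos(i\pi/r))$, and let $l_0,\dots,l_r$ be the Lagrange basis
polynomials for these nodes. Interpolation at $0$ gives
\[
\sum_il_i(0)\rho_i^j=\mathbf 1[j=0]\qquad(0\le j\le r).
\]
The nodes are positive and increasing, so $l_i(0)$ has sign $(-1)^i$. The Chebyshev
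polynomial $\mathsf T_r$ satisfies $\mathsf T_r(\phi(\rho_i))=(-1)^i$. Hence
\[
\sum_i|l_i(0)|=\mathsf T_r(\phi(0))\le\cosh(4w)\le e^{4w}.
\]
Set $c_i=l_i(0)\rho_i^{-w}$ and $\gamma=\sum_i|c_i|$. Then
$1\le\gamma\le e^{4w}\rho_0^{-w}=(e^2r/w)^{2w}$. The sum $\sum_ic_i\rho_i^d$ equals
$1$ for $d=w$ and equals $0$ for $w<d\le w+r$. For larger $d$ its absolute value is at
most $\gamma2^{-r}$.

Next we realize this function by inner products. For each $i$, take unit vectors
$e_{i,0},e_{i,1}\in\R^2$ with inner product $\rho_i$. For a string $u$ let
$\psi_i(u)=\bigotimes_je_{i,u_j}$, so that
$\ip{\psi_i(z)}{\psi_i(u)}=\rho_i^{\dist(z,u)}$. The unit vectors
\[
\tilde a_u=\bigoplus_i\sqrt{|c_i|/\gamma}\;\psi_i(u),\qquad
\tilde\theta_z=\bigoplus_i\sgn(c_i)\sqrt{|c_i|/\gamma}\;\psi_i(z)
\]
satisfy $|\ip{\tilde\theta_z}{\tilde a_u}-H_{zu}/\gamma|\le2^{-r}$.

Finally, the Johnson--Lindenstrauss lemma~\cite{JL84} maps these $2m$ unit vectors
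to $\R^n$ so that every inner product, including every squared length, changes by at
most $C_0\sqrt{\ln(4m)/n}\le1$. Divide the images by $\sqrt2$ to obtain $a_u$ and
$\theta_z$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof constants may depend on $\eta$, but not on $n$ or $L$.

\para{Parameters}
Let $r=\lceil\log_2n\rceil$ and $w=\lfloor\xi r\rfloor$. Since $\xi\ln(1/\xi)\to0$ as
$\xi\to0$, we can fix $\xi=\xi(\eta)\in(0,1/2)$ so that, for large $n$,
\[
(e^2r/w)^{2w}\le n^{\eta/10}\qquad\text{and}\qquad60^w\le n^{\eta/10}.
\]
Put $\Lambda=16e\,n^{\eta/10}L$, and let $N$ be the least odd integer with
$N\ge4e^2\Lambda^{2/w}$. Then $N\le60\Lambda^{2/w}=O(1)$, so $m\le n^{O(1)}$. Take
the set $S$ from Lemma~\ref{lem:disc} and the vectors from Lemma~\ref{lem:embed}. Then
\begin{equation}\label{eq:ab}
\alpha\beta\ge\frac{1}{2n^{\eta/10}}\cdot\frac{\Lambda}{2e}=4L .
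\end{equation}
Each row of $H$ has $k:=N^w\le60^w\Lambda^2=O(n^{3\eta/10}L^2)$ ones, and
$\eps=O(\sqrt{\log n/n})$. So for large $n$,
\begin{equation}\label{eq:ek}
\eps k\le\tfrac16L^2n^{\eta-1/2}\le L .
\end{equation}

\para{The update sequence}
First insert $a_u$ for all $u\in S$. Then run $m$ phases. In each phase, choose a row
$z$ uniformly and independently, delete the items of $D_z=\{u\in S:H_{zu}=1\}$, and
insert them again. Pad the sequence to length $T=3km\le n^{O(1)}$ by alternately
deleting and inserting one item. This random sequence does not depend on the
algorithm.

\para{The cost of a phase}
Let $x\in\{\pm1\}^S$ and $W$ be the signing and the signed sum at the start of a
phase. Let $W'$ be the signed sum just after its deletions. Let $\Phi$ be the set of
items of $S\setminus D_z$ whose signs differ at these two times. Then
\[
W-W'=\sum_{u\in D_z}x_ua_u+2\sum_{u\in\Phi}x_ua_u .
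\]
Take the inner product with $\theta_z$ and use~\eqref{eq:approx}. This gives
\[
\alpha\Big|\sum_{u\in S}H_{zu}x_u\Big|\le
|\ip{\theta_z}{W}|+|\ip{\theta_z}{W'}|+\eps k+2\eps|\Phi| .
\]
The row $z$ is independent of $x$, so by Lemma~\ref{lem:disc} the left side has
expectation at least $\alpha\beta$. Given the rows chosen in all phases, the update
sequence is fixed, so each of the first two terms on the right has expectation at
most $L$. By~\eqref{eq:ab} and~\eqref{eq:ek} we get $4L\le3L+2\eps\,\E|\Phi|$.

Thus each phase has at least $L/(2\eps)$ sign changes in expectation.
By~\eqref{eq:ek}, the expected amortized recourse is at least
\[
\frac{m}{3km}\cdot\frac{L}{2\eps}=\frac{L}{6\eps k}\ge\frac{n^{1/2-\eta}}{L}.
\]
Some fixed sequence attains at least this average.
\end{proof}

\subsection{Lower bounds in specific settings}

\begin{proof}[Proof of Corollary~\ref{cor:norms}(2)]
Apply Theorem~\ref{thm:lower} with $\eta/2$ in place of $\eta$, and with a parameter
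$L'$ in place of $L$. Define the norm
\[
\norm{y}=\max\big\{\max_z|\ip{\theta_z}{y}|,\ |y|/\sqrt n\big\}.
\]
A $\sqrt{40}$-subgaussian vector has expected norm $O(\sqrt{\log(2m)})$. So
Proposition~\ref{prop:gsw} gives $\vb(B_2^n,\norm{\cdot})\le C_1\sqrt{\ln n}$, where
$C_1\ge1$ depends only on $\eta$. Choose $L'=C_1L\sqrt{\ln n}$, which is at most
$n^{1/2-\eta/2}$ for large $n$. An algorithm as in the statement satisfies
$\E|\ip{\theta_z}{W_t}|\le L'$ for all $z$ and $t$. Its recourse is therefore at
least $n^{1/2-\eta/2}/L'\ge n^{1/2-\eta}/L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:herdisc}]
Take the instance above with $\eta=1/4$ and $L=n^{1/8}$. Let $d=m$, which tends to
infinity with $n$ and is at most $n^C$. Note that $T=3km\le3d^2$. The matrix
$(\ip{\theta_z}{a_u})_{z,u}$ has hereditary discrepancy $O(\sqrt{\log d})$ by
Proposition~\ref{prop:gsw}. The $\ell_\infty$-discrepancy of a signing of its columns
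is $\max_z|\ip{\theta_z}{W_t}|$. Keeping its expectation at most $n^{1/8}$ requires
recourse at least $n^{1/8}$. So we may take $c=1/(8C)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have studied vector balancing under insertions and deletions. For general norms,
an oblivious adversary and polynomial horizons, the product of the approximation
factor and the recourse is $\sqrt n$, up to a factor $n^\eta$ for every $\eta>0$.
The algorithm maintains a subgaussian signing through a filtered coupling. This
shows that the filtering idea of dynamic Gibbs sampling is also useful for
distributions that have no local structure.

Three questions remain open. The first is whether recourse $\widetilde O(\sqrt n)$ is
possible in every norm against an adaptive adversary. Our analysis needs the deleted
set and the filter to be independent of the signs. The second is whether the
logarithmic loss in the discrepancy can be removed while the recourse stays
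sublinear. The third is the optimal recourse for polylogarithmic
$\ell_\infty$-discrepancy in the Koml\'os setting. By Theorem~\ref{thm:lower}, an
algorithm that improves our exponent there cannot keep its signed sum subgaussian
with a polylogarithmic parameter.

\begin{thebibliography}{GGKKS22}

\bibitem[Ade26]{Ade26}
I.~Aden-Ali. Optimal online discrepancy minimization in linear time.
arXiv:2607.04388, 2026.

\bibitem[ALS21]{ALS21}
R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a
self-balancing walk. In \emph{STOC}, 2021.

\bibitem[AS26]{AS26}
E.~Akbas and S.~Sra. Boolean small-ball inequalities for discrepancy theory.
arXiv:2609.20785, 2026.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex
bodies. \emph{Random Structures \& Algorithms}, 12(4):351--360, 1998.

\bibitem[BDGL19]{BDGL19}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett. The Gram--Schmidt walk: a cure for the
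Banaszczyk blues. \emph{Theory of Computing}, 15(21):1--27, 2019.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: static-to-dynamic
transformation. \emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem[CHHS23]{CHHS23}
T.-M. Cheung, H.~Hatami, K.~Hosseini, and M.~Shirley. Separation of the
factorization norm and randomized communication complexity. In \emph{CCC}, 2023.

\bibitem[CMP16]{CMP16}
M.~B. Cohen, C.~Musco, and J.~Pachocki. Online row sampling. In
\emph{APPROX/RANDOM}, 2016.

\bibitem[DNTT18]{DNTT18}
D.~Dadush, A.~Nikolov, K.~Talwar, and N.~Tomczak-Jaegermann. Balancing vectors in
any norm. In \emph{FOCS}, 2018.

\bibitem[DV04]{DV04}
J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces.
\emph{J. Comput. System Sci.}, 68(2):335--373, 2004.

\bibitem[FHSY19]{FHSY19}
W.~Feng, K.~He, X.~Sun, and Y.~Yin. Dynamic inference in probabilistic graphical
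models. arXiv preprint, 2019.

\bibitem[GFL26]{GFL26}
S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing via directional total variation.
Preprint, 2026.

\bibitem[GGKKS22]{GGKKS22}
A.~Gupta, V.~Gurunathan, R.~Krishnaswamy, A.~Kumar, and S.~Singla. Online
discrepancy with recourse for vectors and graphs. In \emph{SODA}, 2022.
arXiv:2111.06308.

\bibitem[HHH23]{HHH23}
L.~Hambardzumyan, H.~Hatami, and P.~Hatami. Dimension-free bounds and structural
results in communication complexity. \emph{Israel J. Math.}, 253, 2023.

\bibitem[HSSZ24]{HSSZ24}
C.~Harshaw, F.~S\"avje, D.~A. Spielman, and P.~Zhang. Balancing covariates in
randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist.
Assoc.}, 119, 2024.

\bibitem[JL84]{JL84}
W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert
space. \emph{Contemp. Math.}, 26:189--206, 1984.

\bibitem[KL26]{KL26}
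S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture.
arXiv:2609.20979, 2026.

\bibitem[KRR24]{KRR24}
J.~Kulkarni, V.~Reis, and T.~Rothvoss. Optimal online discrepancy minimization. In
\emph{STOC}, 2024.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and
matrices. \emph{European J. Combin.}, 7(2):151--160, 1986.

\bibitem[Spe85]{Spe85}
J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.},
289(2):679--706, 1985.

\bibitem[Tal87]{Tal87}
M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.}, 159:99--149, 1987.

\bibitem[Tro11]{Tro11}
J.~A. Tropp. Improved analysis of the subsampled randomized Hadamard transform.
\emph{Adv. Adapt. Data Anal.}, 3:115--126, 2011.

\end{thebibliography}

\end{document}
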